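\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{lem}{LEMMA}[section]
\newtheorem{theo}[lem]{THEOREM}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\cC{{\mathcal C}}
\newcommand\ssm{\smallsetminus}
\newcommand\dbar{\overline\partial}

\begin{document}

\title{\bf Elliptic Curves in $\bP^2$ Cannot Be Trapped:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof of the theorem of Bonifant, Dabija and Milnor that no elliptic
curve in the complex projective plane has a trapping neighborhood. We deform
the curve through a holomorphic family of tori, and compare two integrals over
these tori by means of the Cauchy--Schwarz inequality and the maximum
principle. Smooth and singular curves are handled by the same argument, and no
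quasiconformal theory is needed.
\end{abstract}

\section{Introduction}

In ``Elliptic curves as attractors in $\bP^2$, Part 1: Dynamics'' (see
\cite{BDM}), Bonifant, Dabija and Milnor asked how strongly an invariant
elliptic curve in $\bP^2=\bP^2(\C)$ can attract nearby orbits. Here an
\emph{elliptic curve} means an irreducible algebraic curve of geometric genus
one, with arbitrary singularities. They considered two conditions on a compact
invariant set $A=f(A)$:

\begin{quote}
$\bullet$ the points whose orbits converge to $A$ form a set of positive
measure;\smallskip

$\bullet$ $A$ is \emph{trapped}, that is, $A=\bigcap_n f^{\circ n}(N)$ for some
compact neighborhood $N$ of $A$ with $f(N)\subset N$.
\end{quote}

\noindent They gave examples of elliptic curves which satisfy the first
condition, and Taflin \cite{T} later showed that it holds whenever the
transverse Lyapunov exponent is negative. Their main negative result
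\cite[\S7]{BDM} is that the second condition never holds, even if $N$ is allowed
to be noncompact. (For an application, see \cite{J}.)

\begin{theo}{\bf Trapping is Impossible.}\label{th:main}
Let $N$ be any neighborhood of an elliptic curve $\cC\subset\bP^2$. No
holomorphic map $f:N\to N$ with $f(\cC)=\cC$ can satisfy
$\bigcap_n f^{\circ n}(N)=\cC$.
\end{theo}

\noindent(The equation $f(\cC)=\cC$ is the standing invariance assumption of
\cite{BDM}. It is automatic when $N$ is compact, or open and connected; see
Remark \ref{rm:inv}.) We will derive this from a stronger statement, in which
nothing is iterated.

\begin{theo}{\bf An Unavoidable Set.}\label{th:S}
For each open neighborhood $U$ of an elliptic curve $\cC\subset\bP^2$ there is
a compact set $S$, disjoint from $\cC$, which meets the image of every
holomorphic map $F:U\to\bP^2$ with $F(\cC)=\cC$.
\end{theo}

{\bf Earlier Work.} The proof in \cite{BDM}, which is the only one we know of,
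follows a nearby torus of different modulus under iteration. It shows that the
images are transverse to the fibers of a tubular neighborhood and that their
tangent lines converge, and from this it builds quasiconformal homeomorphisms
with dilatation tending to one. For a singular curve it must also exclude
cusps, show that branches are folded together, and lift the dynamics to an
abstract neighborhood of the normalization.

We keep the idea of varying the modulus, and Lemma \ref{lem:def} is a version of
the deformation lemma of \cite{BDM}, proved differently. All of the other steps
are replaced by one integral inequality. The singular points cause no trouble,
since they can be cut out with an arbitrarily small loss of area. The tools
behind the inequality are well known. The principle that $\dbar$-closed forms
integrate to holomorphic functions on families of cycles is due to Andreotti and
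Norguet \cite{AN}, and our use of Cauchy--Schwarz is in the spirit of the
length--area method. Holomorphic disks of cycles or currents, combined with the
maximum principle, were applied to attractors by Dinh \cite{D}. No result of
these papers is assumed below.\medskip

{\bf Plan of the Paper.} Section \ref{s:def} deforms the curve through tori of
area $1-|\lambda|^2$. Section \ref{s:ineq} shows that any such family improves
the Cauchy--Schwarz inequality on the central torus by a definite factor.
Section \ref{s:proof} proves both theorems by applying this to a function which
is nearly constant. Section \ref{s:rem} contains some complementary remarks.

\section{Deforming the Curve.}\label{s:def}

Let $\iota:E=\C/\Omega\to\cC$ be the normalization, which is biholomorphic over
the smooth part of $\cC$. Scale the lattice $\Omega$ so that $E$ has area $1$
for the form $dA=\frac i2\,dt\wedge d\bar t$. For $|\lambda|<1$ set
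$$\Omega_\lambda=\{\omega+\lambda\bar\omega~;~\omega\in\Omega\}\,,\qquad
E_\lambda=\C/\Omega_\lambda\,.$$
The substitution $t=z+\lambda\bar z$ is an orientation preserving
diffeomorphism from $E$ onto $E_\lambda$ with Jacobian $1-|\lambda|^2$. Hence
\begin{equation}\label{eq:area}
{\rm area}(E_\lambda)=1-|\lambda|^2 .
\end{equation}

{\bf Definition.} Let $\Delta$ be an open disk of radius at most $1$ centered at
$0$. Maps $G_\lambda:E_\lambda\to M$ into a complex manifold, with
$\lambda\in\Delta$, form a \emph{holomorphic family} if
$G(\lambda,t)=G_\lambda(t)$ is holomorphic on $\Delta\times\C$.

\begin{lem}{\bf Nearby Tori.}\label{lem:def}
If $U$ is an open neighborhood of $\cC$, then for some $\Delta$ there is a
holomorphic family $\iota_\lambda:E_\lambda\to U$ with $\iota_0=\iota$.
\end{lem}

{\bf Proof.} We use two classical facts \cite[Chapter 7]{A}. First, the zeros
and the poles of an elliptic function are equal in number, and have the same
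sum modulo the lattice. Second, the Weierstrass product
$$\sigma_\lambda(t)=t\prod_{\omega\in\Omega_\lambda\ssm\{0\}}
\Big(1-\frac t\omega\Big)\exp\Big(\frac t\omega+\frac{t^2}{2\omega^2}\Big)$$
has simple zeros at the points of $\Omega_\lambda$ and no others, and for each
$\omega\in\Omega_\lambda$ it satisfies
$\sigma_\lambda(t+\omega)=e^{\alpha t+\alpha'}\sigma_\lambda(t)$ with constants
$\alpha,\alpha'$. The product converges locally uniformly in $(\lambda,t)$, so
it is holomorphic in both variables.

The three coordinate lines $x_j=0$ pull back under $\iota$ to effective divisors
$D_0,D_1,D_2$ on $E$, with no point common to all three. The difference
$D_j-D_0$ is the divisor of $(x_j/x_0)\circ\iota$. By the first fact, we can
represent each $D_j$ by points $p_{j1},\ldots,p_{jd}\in\C$ so that neither $d$
nor $\sum_k p_{jk}$ depends on $j$. Set
$$\theta_j(\lambda,t)=c_j\prod_{k=1}^d\sigma_\lambda(t-p_{jk})\,,\qquad
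\iota_\lambda(t)=\big(\theta_0(\lambda,t):\theta_1(\lambda,t):
\theta_2(\lambda,t)\big)\,.$$
Translation by an element of $\Omega_\lambda$ multiplies the three $\theta_j$ by
a common nonzero factor, so $\iota_\lambda$ is $\Omega_\lambda$-periodic. When
$\lambda=0$, the $\theta_j$ have no common zero and $\theta_j/\theta_0$ has
divisor $D_j-D_0$. Thus $\iota_0=\iota$ for suitable constants $c_j\ne0$.
Finally, write $t=z+\lambda\bar z$ with $z$ in a closed period parallelogram of
$\Omega$. By compactness, for small $\lambda$ the $\theta_j$ still have no
common zero, and $\iota_\lambda$ takes values in $U$. \qed

\section{An Area Inequality.}\label{s:ineq}

Call a smooth $(0,1)$-form $\beta$ on a complex manifold \emph{admissible} if
$$\dbar\beta=0\qquad{\rm and}\qquad d(\bar\beta\wedge\beta)=0\,.$$
On a Riemann surface every smooth $(0,1)$-form is admissible, for reasons of
dimension. The pullback of an admissible form by a holomorphic map is again
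admissible.

\begin{lem}{\bf Cauchy--Schwarz with a Gain.}\label{lem:ineq}
Let $\beta$ be an admissible form on $M$, let $G_\lambda:E_\lambda\to M$ be a
holomorphic family over $\Delta$, and write
$G_\lambda^*\beta=b_\lambda\,d\bar t$. If $r>0$ is less than the radius of
$\Delta$, then
$$\Big|\int_E b_0\,dA\,\Big|^2~\le~(1-r^2)\int_E|b_0|^2\,dA\,.$$
\end{lem}

{\bf Proof.} Consider the two continuous functions
$$I(\lambda)=\int_{E_\lambda}b_\lambda\,dA
=\frac i2\int_{E_\lambda}dt\wedge G_\lambda^*\beta\,,\qquad
J(\lambda)=\int_{E_\lambda}|b_\lambda|^2\,dA
=\frac i2\int_{E_\lambda}G_\lambda^*(\bar\beta\wedge\beta)\,.$$
The formula $H(\lambda,z)=G(\lambda,z+\lambda\bar z)$ defines a smooth map
$H:\Delta\times E\to M$.

\emph{The function $J$ is constant.} Indeed, $J(\lambda)$ is the integral of the
closed form $\frac i2\,\bar\beta\wedge\beta$ over the cycle
$H(\lambda,\cdot):E\to M$, and these cycles are all homotopic.

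\emph{The function $I$ is holomorphic.} Since $\dbar\beta=0$, the form $d\beta$
has type $(1,1)$. Hence the exterior derivative of
$d\lambda\wedge dt\wedge G^*\beta$ has type $(3,1)$, and so vanishes on the
complex surface $\Delta\times\C$. Substituting $t=z+\lambda\bar z$, we see that
$$\Theta=d\lambda\wedge(dz+\lambda\,d\bar z)\wedge H^*\beta$$
is a closed $3$-form on $\Delta\times E$. For each closed triangle
$R\subset\Delta$, Stokes' Theorem gives
$$\oint_{\partial R}I(\lambda)\,d\lambda
=\frac i2\int_{\partial R\times E}\Theta=0\,,$$
and Morera's Theorem applies.

Now by Cauchy--Schwarz and (\ref{eq:area}), on the circle $|\lambda|=r$ we have
$$|I(\lambda)|^2~\le~{\rm area}(E_\lambda)\,J(\lambda)~=~(1-r^2)\,J(0)\,.$$
By the maximum principle, the same bound holds for $|I(0)|^2$. \qed

\section{Nonexistence of Trapping Neighborhoods.}\label{s:proof}

To apply this inequality we need a suitable admissible form. We obtain one by
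extending a form on $\cC$ along short vertical disks. The set $S$ will be made
up of the boundary circles of these disks.

\begin{lem}{\bf Extending a Form.}\label{lem:ext}
There is a finite set $B\subset E$ with the following property. For each smooth
function $\chi$ on $E$ whose support is disjoint from $B$, there exist a compact
set $S\subset\bP^2\ssm\cC$ and an admissible form $\beta$ on $\bP^2\ssm S$ such
that $\iota^*\beta=\chi\,d\bar t$.
\end{lem}

{\bf Proof.} In affine coordinates write $\iota(t)=\big(x(t),y(t)\big)$. Since
$\cC$ is not a line, $x(t)$ is a nonconstant elliptic function. Let $B$ be the
finite set of $t$ such that $\iota(t)$ is at infinity, or $\iota(t)$ is a
singular point of $\cC$, or $x'(t)=0$. Then
$$\Psi(t,u)=\big(x(t),\;y(t)+u\big)$$
is locally biholomorphic on $(E\ssm B)\times\C$, and near each point of
$\iota(E\ssm B)$ the curve $\cC$ is a graph over the $x$-axis.

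Let $K$ be the support of $\chi$, and choose an open set $W\supset K$ whose
closure is disjoint from $B$. By the graph property and the compactness of
$\overline W$, there is an $\epsilon>0$ such that
\begin{equation}\label{eq:off}
\Psi(t,u)\notin\cC\qquad{\rm for}\quad t\in W,\quad 0<|u|\le2\epsilon\,.
\end{equation}
It follows that $\Psi$ is injective on $W\times\{|u|\le\epsilon\}$. For if
$\Psi(t_1,u_1)=\Psi(t_2,u_2)$, then $\Psi(t_1,u_1-u_2)=\iota(t_2)\in\cC$, so
that $u_1=u_2$ and hence $t_1=t_2$. Set
$$T=\Psi\big(W\times\{|u|<\epsilon\}\big)\,,\qquad
S=\Psi\big(K\times\{|u|=\epsilon\}\big)\,.$$
Then $T$ is open, with a holomorphic projection $\pi:T\to W$ given by
$\pi(\Psi(t,u))=t$. The set $S$ is compact, and is disjoint from both $T$ and
$\cC$.

Define $\beta$ to be $\pi^*(\chi\,d\bar t)$ on $T$, and zero on the rest of
$\bP^2\ssm S$. On $T$ it is admissible, being pulled back from a Riemann
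surface. It vanishes off the compact set
$\Psi\big(K\times\{|u|\le\epsilon\}\big)$, which is contained in $T\cup S$. Thus
it is smooth and admissible throughout $\bP^2\ssm S$. Finally,
(\ref{eq:off}) shows that $\iota^{-1}(T)=W$. Since $\pi\circ\iota$ is the
identity on $W$, we have $\iota^*\beta=\chi\,d\bar t$ on all of $E$. \qed
\medskip

{\bf Proof of Theorem \ref{th:S}.} Take the family
$\iota_\lambda:E_\lambda\to U$ of Lemma \ref{lem:def}, and fix $r>0$ less than
the radius of $\Delta$. Since $E$ has area $1$ and $B$ is finite, there is a
smooth function $\chi:E\to[0,1]$, with support disjoint from $B$, such that
$$\kappa~=~\int_E\chi\,dA~>~1-r^2 .$$
Let $S$ and $\beta$ be given by Lemma \ref{lem:ext}.

Suppose that $F:U\to\bP^2\ssm S$ is holomorphic, with $F(\cC)=\cC$. The
restriction $F|_\cC$ lifts to a nonconstant holomorphic self-map of the
normalization. Thus $F\circ\iota=\iota\circ g$, where $g(t)=at+c$ with $a\ne0$.
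Apply Lemma \ref{lem:ineq} to the family $G_\lambda=F\circ\iota_\lambda$ in
$M=\bP^2\ssm S$. Since $G_0^*\beta=g^*(\chi\,d\bar t)$, we have
$b_0=\bar a\,(\chi\circ g)$. The map $g$ preserves the area measure on $E$,
since it has $|a|^2$ sheets and Jacobian $|a|^2$. Therefore the lemma yields
$$|a|^2\kappa^2~\le~(1-r^2)\,|a|^2\int_E\chi^2\,dA~\le~(1-r^2)\,|a|^2\kappa\,.$$
Thus $\kappa\le1-r^2$, a contradiction. \qed
\medskip

{\bf Proof of Theorem \ref{th:main}.} Suppose that $f$ exists. We first replace
$N$ by a compact neighborhood, by a standard argument. Choose a compact
neighborhood $Q_0$ of $\cC$ in the interior of $N$, and let $Q_n$ be the set of
points $p$ such that $p,f(p),\ldots,f^{\circ n}(p)$ all lie in $Q_0$. Each $Q_n$
is a compact neighborhood of $\cC$, and $f(Q_{n+1})\subset Q_n$. The compact
sets $f^{\circ n}(Q_n)$ therefore decrease, and their intersection is contained
in $\bigcap_nf^{\circ n}(N)=\cC$. Hence $f^{\circ m}(Q_m)\subset Q_1$ for some
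$m$. This means that $Q_m=Q_{m+1}$, so that $f(Q_m)\subset Q_m$.

Let $U$ be the interior of $Q_m$, and let $S$ be given by Theorem \ref{th:S}.
The compact sets $f^{\circ n}(Q_m)$ decrease to $\cC$, so one of them is
disjoint from $S$. The corresponding iterate $F=f^{\circ n}|_U$ contradicts
Theorem \ref{th:S}. \qed

\section{Further Remarks.}\label{s:rem}

\begin{rem}{\bf The Invariance Assumption.}\label{rm:inv}
Suppose only that $f:N\to N$ is holomorphic with
$\bigcap_nf^{\circ n}(N)=\cC$. If $N$ is compact, then $f(\cC)=\cC$, since a
continuous map commutes with decreasing intersections of compact sets. In
general $f(\cC)\subset\cC$, so $f(\cC)$ is either $\cC$ or a single point $p$.
In the second case, let $\gamma$ be a projective transformation close to the
identity. Then $f$ maps $\gamma(\cC)$ into an affine chart, and so is constant
on it. The constant is $p$, because $\gamma(\cC)$ meets $\cC$. These curves fill
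a neighborhood of $\cC$. Hence if $N$ is open and connected, then $f$ is
constant, which is absurd.

For a completely arbitrary $N$ the assumption cannot be omitted. Let $f$ collapse
a small neighborhood of $\cC$ to a point of $\cC$. For each $k$, adjoin to this
neighborhood a chain of $k$ new disjoint balls, each mapped onto the next, and
the last mapped onto $\cC$. The forward images of the resulting set intersect
precisely in $\cC$.
\end{rem}

\begin{rem}{\bf Higher Dimensions.}
Both theorems hold, with the same proof, for an elliptic curve in $\bP^k$ with
$k\ge2$. Choose coordinates so that no homogeneous coordinate vanishes
identically on $\cC$, and so that the first affine coordinate $x$ is nonconstant
on $\cC$. Then use $k+1$ products $\theta_j$ in Lemma \ref{lem:def}, and let $y$
and $u$ take values in $\C^{k-1}$ in Lemma \ref{lem:ext}.
\end{rem}

\begin{rem}{\bf What is Not Proved.}
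It is conjectured in \cite[\S9]{BDM} that the basin of an invariant complex
elliptic curve always has empty interior. Our argument needs control of the
iterates on entire tori $\iota_\lambda(E_\lambda)$. It does not exclude a small
open set of orbits converging to $\cC$.
\end{rem}

\end{document}
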